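\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cx}{\mathcal{X}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Pull-based load distribution in heterogeneous systems:\\
a short proof of asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A service system has $n$ exponential servers, divided into pools with different speeds and different buffer sizes, finite or infinite. The PULL algorithm sends each arriving customer to a random idle server, or to a random server when none is idle. The arrival rate and the pool sizes are proportional to $n$, and the load is subcritical. Stolyar proved that the system is stable for large $n$ and that its stationary distributions concentrate at an equilibrium point where no customer waits. His argument uses monotonicity, invariant measures on a compactified state space, and fluid limits.

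We derive the whole theorem from one drift inequality for one explicit Lyapunov function. The inequality is checked by elementary algebra. It also gives an explicit system size beyond which stability holds, and a rate of convergence.
\end{abstract}

\section{Introduction}

The router of a large data processing system must assign requests to servers while knowing little about them. Under a pull-based scheme it knows only which servers are idle, because each server reports when it runs out of work. A theorem of Stolyar \cite[Theorem 2]{St15} says that in a large system this is enough, even if the servers have different speeds, unknown to the router.

The setting is the following. There are $n$ servers, of which $\beta_j n$ belong to pool $j$ and work at rate $\mu_j$. Customers arrive at rate $\lambda n$, where $\lambda<\sum_j\beta_j\mu_j$. The PULL algorithm routes a customer to a uniformly chosen idle server, or, failing that, to a uniformly chosen server. The theorem states that the system is stable for large $n$ and that, in steady state, the scaled number of busy servers in pool $j$ converges to a constant $\nu_j<\beta_j$, while the fraction of servers with a waiting customer converges to zero. In particular PULL is {\em asymptotically optimal}: the probability of waiting or blocking tends to zero.

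{\bf Our main result:} {\em this theorem, with explicit bounds, follows from a single Foster--Lyapunov inequality for the system with $n$ servers.}

Even stability is not obvious here. While all servers are busy, each one receives customers at rate $\lambda$, which may exceed the speed of a slow server. While many servers are idle, the total number of customers drifts upward at a rate of order $n$, however long some of the queues are.

The proof in \cite{St15} deals with this in several stages. A coupling shows that the process is monotone. Infinite queues are admitted, so that a lower invariant measure exists before stability is known, and a zero--one law is proved for that measure. Fluid limits are then constructed and their properties established. Finally, limits along subsequences are combined with flow conservation.

We need none of these steps. Instead, we give every customer in the system a price. A waiting customer costs $1$. The $m$-th customer in service in pool $j$ costs
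$$
\left(\frac{m/n-\nu_j}{\beta_j-\nu_j}\right)^3 .
$$
The Lyapunov function is the total price. Its drift is at most $O(1/n)$ minus a multiple of $n$ times a measure of the distance to equilibrium, and this gives stability and convergence together. The complete proof is in Sections~\ref{sec-drift} and~\ref{sec-proof}. From probability theory it uses only Dynkin's formula and the limit theorem for countable Markov chains.

\subsection{Brief literature review and summary of contributions}

Pull-based schemes, also known as Join-Idle-Queue, were proposed in \cite{BB08,Lu11}. The model, the equilibrium point and the limit theorem considered here are those of \cite{St15}. The only other proof of the full theorem that we know of is its extension to several routers in \cite{St17}, which again relies on monotonicity and fluid limits. Foss and Stolyar \cite{FS17} use fluid limits without monotonicity; they treat identical servers with general service times, at load below $1/2$.

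Deriving steady-state bounds from drift inequalities is a standard method; see \cite{MT93,ES12}. The closest applications to our problem are by Liu and Ying. They prove that waiting vanishes in heavy traffic, for identical servers under a class of algorithms that includes Join-Idle-Queue \cite{LY20}, and for heterogeneous servers under an algorithm that knows the speeds and the queue lengths \cite{LY25}. They too use Lyapunov functions built from the numbers of waiting customers and of busy servers. Their proofs combine Stein's method with state space collapse and assume finite buffers, so stability is not an issue. Recent heavy traffic results with infinite buffers include \cite{You26}, for identical servers, and \cite{BMT26}, for heterogeneous ones. These four papers address other regimes and do not identify the equilibrium of PULL across pools.

Several ingredients of our proof have earlier sources. Summing the prices of the successive users of a resource is the construction of Rosenthal's potential \cite{Ros73}. Separable convex Lyapunov functions, of entropy type, are applied to fluid limits of randomized routing in \cite{SZ15,St17b}. Lemma~\ref{lem-routing} is an instance of Chebyshev's sum inequality.

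{\bf Summary of contributions:}
\\(1) A short, self-contained proof of \cite[Theorem 2]{St15}, under exactly its assumptions.
\\(2) An explicit stability threshold for $n$ and an explicit bound on the distance to equilibrium.
\\(3) As a supplement, not used in (1) or (2), an exponential bound on the probability of waiting or blocking, valid for more general servers and routing rules.

\subsection{Basic notation}

We write $\Z_+=\{0,1,2,\ldots\}$ and $z^+=\max\{z,0\}$, and use $\Rightarrow$ for convergence in distribution. Let $X(\cdot)$ be a continuous-time Markov chain on a countable set, with transition rates $q(x,y)$. The {\em drift} of a function $V$ is
$$
GV(x)=\sum_{y\ne x}q(x,y)\,[V(y)-V(x)].
$$
The chain is {\em ergodic}, or {\em stable}, if it is irreducible and positive recurrent. In that case $X(\infty)$ is a random state with the stationary distribution.

\subsection{Layout of the rest of the paper}

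Section~\ref{sec-model} sets up the model and states the theorem. Section~\ref{sec-drift} contains the drift inequality, and Section~\ref{sec-proof} deduces the theorem from it. Section~\ref{sec-gen} gives two extensions.

\section{Model and main result}
\label{sec-model}

\subsection{Model structure}

The servers form pools $j=1,\ldots,J$. A server in pool $j$ has its own first-come-first-serve queue, independent exponential service times of rate $\mu_j\in(0,\infty)$, and buffer size $B_j\in\{1,2,\ldots\}\cup\{\infty\}$. The queue length counts the customer in service. Arrivals are Poisson, and each customer is assigned to a server on arrival. A customer assigned to a pool $j$ server with queue length $B_j$ is blocked and lost.

\subsection{Asymptotic regime}

In the $n$-th system the arrival rate is $\lambda n$ and pool $j$ has $\beta_j n$ servers. Here $\lambda>0$ and $\beta_j>0$ are fixed, with $\sum_j\beta_j=1$. As in \cite{St15}, the numbers $\beta_j n$ are taken to be integers, and the load is subcritical:
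\begin{equation}\label{eq-load}
\lambda<\sum_j\beta_j\mu_j .
\end{equation}

\subsection{PULL routing algorithm}

\begin{definition}[PULL algorithm \cite{St15}]
A customer who finds at least one idle server is assigned to a server drawn uniformly from the idle ones. A customer who finds none is assigned to a server drawn uniformly from all $n$.
\end{definition}

\subsection{Main result}

Let $n x^n_{k,j}(t)$ be the number of pool $j$ servers whose queue length at time $t$ is at least $k\in\Z_+$. The state $x^n(t)=(x^n_{k,j}(t))$ lies in the space
$$
\cx=\{x \mid \beta_j=x_{0,j}\ge x_{1,j}\ge x_{2,j}\ge\cdots\ge0 \mbox{ for all } j\},
$$
which carries the metric of coordinatewise convergence
$$
\rho(x,x')=\sum_j\sum_k 2^{-k}\frac{|x_{k,j}-x'_{k,j}|}{1+|x_{k,j}-x'_{k,j}|}.
$$
Servers within a pool are interchangeable, so $x^n(\cdot)$ is a Markov chain on a countable subset of $\cx$. Its total transition rate is bounded. It is irreducible: service completions lead from any state to the empty one, and from there any state is reached by suitable arrivals followed by suitable service completions.

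The {\em equilibrium point} $x^*\in\cx$ has $x^*_{1,j}=\nu_j$ and $x^*_{k,j}=0$ for $k\ge2$, where the numbers $\nu_j\in(0,\beta_j)$ satisfy
\begin{equation}\label{eq-nu}
\sum_j\mu_j\nu_j=\lambda,
\qquad
\frac{\mu_j\nu_j}{\beta_j-\nu_j}\ \mbox{ is the same for all } j.
\end{equation}
These numbers exist and are unique by \eqref{eq-load}. Indeed, if the common ratio is $\theta>0$, then $\nu_j=\beta_j\theta/(\theta+\mu_j)$, and $\sum_j\mu_j\nu_j$ increases strictly and continuously in $\theta$ from $0$ to $\sum_j\beta_j\mu_j$.

Define the following positive constants, which do not depend on $n$ or on the buffer sizes:
$$
a_j=\beta_j-\nu_j<1,
\qquad
c=\frac14\min_j\mu_ja_j,
\qquad
C=\sum_j\frac{4\lambda+9\lambda^2/\mu_j}{a_j^3}.
$$

\begin{thm}\label{thm-main}
For every $n>C/c$ the chain $x^n(\cdot)$ is ergodic, and
\begin{equation}\label{eq-main}
\E\sum_j\left[\left(\frac{x^n_{1,j}(\infty)-\nu_j}{a_j}\right)^4+x^n_{2,j}(\infty)\right]\le\frac{C}{c\,n^2}.
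\end{equation}
Consequently, $x^n(\infty)\Rightarrow x^*$ as $n\to\infty$.
\end{thm}

Ergodicity for large $n$ and the convergence to $x^*$ make up \cite[Theorem 2]{St15}. When all servers are busy, the sum in \eqref{eq-main} is at least $1$. Since arrivals are Poisson, the steady-state probability that a customer waits or is blocked is therefore at most $C/(cn^2)$.

\section{Lyapunov function. Drift inequality}
\label{sec-drift}

Throughout this section $n$ is fixed and $x$ is an arbitrary state of the $n$-th system. Put
$$
u_j=\frac{x_{1,j}-\nu_j}{a_j}.
$$
Pool $j$ has $na_j(1-u_j)$ idle servers. Thus $u_j\le1$, with equality exactly when the whole pool is busy. Let $W(x)=n\sum_j\sum_{k\ge2}x_{k,j}$ be the number of waiting customers, and define
\begin{equation}\label{eq-V}
V(x)=W(x)+\sum_j\sum_{m=1}^{nx_{1,j}}\left(\frac{m/n-\nu_j}{a_j}\right)^3 .
\end{equation}
The last term of the inner sum, if there is one, equals $u_j^3$.

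Let $n\lambda_j$ be the rate at which customers are routed to pool $j$ in state $x$, counting those who are then blocked. Thus $\sum_j\lambda_j=\lambda$. The first lemma expresses the fact that PULL favors the pools with smaller $u_j$.

\begin{lem}\label{lem-routing}
In every state, $\sum_j\lambda_ju_j^3\le\sum_j\mu_j\nu_ju_j^3$.
\end{lem}

{\em Proof.} If no server is idle, then all $u_j=1$ and both sides equal $\lambda$. Otherwise the average $\bar u=\sum_\ell a_\ell u_\ell/\sum_\ell a_\ell$ is less than $1$. By \eqref{eq-nu}, $\mu_j\nu_j=\lambda a_j/\sum_\ell a_\ell$, so
$$
\lambda_j=\lambda\,\frac{a_j(1-u_j)}{\sum_\ell a_\ell(1-u_\ell)}=\mu_j\nu_j\,\frac{1-u_j}{1-\bar u}.
$$
The differences $\lambda_j-\mu_j\nu_j$ sum to zero, and the cube is an increasing function. Hence
$$
\sum_j(\lambda_j-\mu_j\nu_j)u_j^3
=\sum_j(\lambda_j-\mu_j\nu_j)(u_j^3-\bar u^3)
=-\sum_j\mu_j\nu_j\frac{(u_j-\bar u)(u_j^3-\bar u^3)}{1-\bar u}\le0 .
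\quad\Box
$$

\begin{lem}\label{lem-drift}
In every state,
\begin{equation}\label{eq-drift}
GV(x)\le\frac Cn-cn\sum_j\left(u_j^4+x_{2,j}\right).
\end{equation}
\end{lem}

{\em Proof.} Let $h_j=1/(na_j)$. Three kinds of events occur in pool $j$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
event & rate & increment of $V$\\ \hline
arrival & $n\lambda_j$ & at most $(u_j+h_j)^3$\\
departure that leaves the server idle & $n\mu_j(x_{1,j}-x_{2,j})$ & $-u_j^3$\\
departure that leaves the server busy & $n\mu_jx_{2,j}$ & $-1$
\end{tabular}
\end{center}
The bound in the first row is an equality if the customer goes to an idle server. A customer goes to a busy server only when $u_j=1$. The increment is then $1$, or $0$ if the customer is blocked, so the bound still holds. Summing over the events, and then using Lemma~\ref{lem-routing}, $x_{1,j}-\nu_j=a_ju_j$ and $\lambda_j\le\lambda$, we obtain
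\begin{align}
\frac1nGV(x)
&\le\sum_j\Big\{\lambda_j(u_j+h_j)^3-\mu_jx_{1,j}u_j^3-\mu_jx_{2,j}(1-u_j^3)\Big\}\notag\\
&\le\sum_j\Big\{\lambda\big[(u_j+h_j)^3-u_j^3\big]-\mu_ja_ju_j^4-\mu_jx_{2,j}(1-u_j^3)\Big\}.\label{eq-three}
\end{align}

It remains to bound the first and third terms in \eqref{eq-three}. We fix $j$ and drop it from the notation. The inequality of arithmetic and geometric means gives $3\lambda u^2h\le\frac14\mu au^4+9\lambda^2h^2/(\mu a)$. Also $3u+h\le3+1/a\le4/a$. Therefore
\begin{equation}\label{eq-first}
\lambda\big[(u+h)^3-u^3\big]=3\lambda u^2h+\lambda(3u+h)h^2
\le\frac14\mu au^4+\frac{4\lambda+9\lambda^2/\mu}{a^3n^2}.
\end{equation}
Next, $1-u^3\ge0$, and $1-u^3\ge\frac12-u^4$ because $u^3(1-u)\le\frac14$. Since $a<1$ and $0\le x_2\le1$,
\begin{equation}\label{eq-third}
\mu x_2(1-u^3)\ge\frac12\mu a\,x_2(1-u^3)\ge\frac14\mu ax_2-\frac12\mu au^4 .
\end{equation}
Substituting \eqref{eq-first} and \eqref{eq-third} into \eqref{eq-three} gives
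$$
\frac1nGV(x)\le\frac C{n^2}-\frac14\sum_j\mu_ja_j\left(u_j^4+x_{2,j}\right),
$$
which implies \eqref{eq-drift}. $\Box$

\medskip
The calculation shows why the price $u^3$ was chosen. It is increasing, which gives Lemma~\ref{lem-routing}. In a full pool it equals the price of a waiting customer, so states with no idle servers need no separate analysis. Finally, it is flat at $u=0$, which makes the positive term in \eqref{eq-drift} tend to zero. For large $n$, a single server with a waiting customer then outweighs that term. A linear price would leave a positive term of order $1$.

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We use a standard form of the Foster--Lyapunov criterion (cf.\ \cite{MT93}), and include its proof for completeness.

\begin{lem}\label{lem-foster}
Let $X(\cdot)$ be an irreducible Markov chain on a countable set, with bounded total transition rate. Let $V$ be bounded below, with uniformly bounded increments over single transitions. Suppose that $GV\le b-F$, where $b$ is a constant and $F\ge0$ is a bounded function. Suppose also that, for some $b'>b$, we have $F\ge b'$ outside a finite set $K$. Then $X(\cdot)$ is ergodic and $\E F(X(\infty))\le b$.
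\end{lem}

{\em Proof.} Fix the initial state. The rates and increments are bounded, so Dynkin's formula applies:
$$
\E V(X(T))-V(X(0))=\int_0^T\E\, GV(X(t))\,dt\le bT-\int_0^T\E F(X(t))\,dt .
$$
Since $V$ is bounded below, it follows that
\begin{equation}\label{eq-avg}
\limsup_{T\to\infty}\frac1T\int_0^T\E F(X(t))\,dt\le b .
\end{equation}
An irreducible chain that is not positive recurrent satisfies $\pr\{X(t)\in K\}\to0$ for every finite $K$. That would make the left side of \eqref{eq-avg} at least $b'$. So the chain is ergodic. Then $\E F(X(t))\to\E F(X(\infty))$, because $F$ is bounded, and \eqref{eq-avg} gives the claim. $\Box$

\medskip
{\em Proof of Theorem~\ref{thm-main}.} Fix $n>C/c$. In \eqref{eq-V} the double sum takes finitely many values, while $W\ge0$ changes by at most $1$ in a transition. So $V$ is bounded below and has bounded increments. By Lemma~\ref{lem-drift}, $GV\le b-F$ with
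$$
b=C/n,\qquad F(x)=cn\sum_j\left(u_j^4+x_{2,j}\right),
$$
and $F$ is bounded. The set $K$ of states with no waiting customer is finite. Outside $K$ we have $nx_{2,j}\ge1$ for some $j$, so $F\ge c>b$. Lemma~\ref{lem-foster} now gives ergodicity and \eqref{eq-main}.

By \eqref{eq-main}, $x^n_{1,j}(\infty)\to\nu_j$ and $x^n_{2,j}(\infty)\to0$ in probability. Since $0\le x^n_{k,j}\le x^n_{2,j}$ for $k\ge2$, every coordinate of $x^n(\infty)$ converges in probability to that of $x^*$. By dominated convergence $\E\rho(x^n(\infty),x^*)\to0$, and so $x^n(\infty)\Rightarrow x^*$. $\Box$

\section{Generalizations}
\label{sec-gen}

In this section the routing probabilities may depend on the current vector of queue lengths. We take that vector as the state and restrict the chain to the states reachable from the empty one. Every state leads to the empty one, so this chain is irreducible. Service requirements remain exponential. The extension to decreasing hazard rates, outlined in \cite[Section 6.2]{St15} separately from the main theorem, is not addressed here.

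\subsection{Arbitrary routing when all servers are busy}

In states with no idle server, Lemmas~\ref{lem-routing} and~\ref{lem-drift} use only that $\lambda_j\ge0$ and $\sum_j\lambda_j=\lambda$. Theorem~\ref{thm-main} therefore holds, with the same constants and the same proof, whatever routing rule is used in those states. The rule may even choose the longest queue or the slowest server.

\subsection{Queue-size dependent service rate. An exponential bound}

If only stability and asymptotic optimality are wanted, one price can serve all pools. We show this for the servers of \cite[Section 6.1]{St15}, taking the rate of a non-empty server to be positive.

A server in pool $j$ has a finite integer capacity $L_j$, with $1\le L_j\le B_j$. At queue length $Q$ it completes services at rate $f_j(Q)$. Here $f_j(0)=0$, $0<f_j(Q)\le\mu_j$ for $Q\ge1$, and $f_j(Q)=\mu_j$ for $Q\ge L_j$. The server has $(L_j-Q)^+$ {\em free slots} and $(Q-L_j)^+$ waiting customers. The model of Section~\ref{sec-model} is the case where all $L_j=1$.

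\begin{prop}
Assume \eqref{eq-load}. There exist $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all routing rules that use a free slot whenever one exists. The system is ergodic, and the steady-state probability that there is no free slot is at most $e^{-\gamma n}$.
\end{prop}

{\em Proof.} Put $\bar\mu=\sum_j\beta_j\mu_j$ and $\hat\mu=\max_j\mu_j$. By \eqref{eq-load} we can fix $r\in(0,1)$ such that $\epsilon=(r\bar\mu-\lambda/r)/2>0$. Let $M$ and $W$ be the total numbers of free slots and of waiting customers, and set
$$
U=W+\frac{r^M}{1-r}.
$$
Let $R$ be the total service rate of the servers with a waiting customer, and $S$ that of the other servers. At most $M$ servers work below full speed, so $S+R\ge n\bar\mu-\hat\mu M$.

An arrival increases $U$ by $r^{M-1}$ if $M\ge1$, and by at most $1\le r^{M-1}$ if $M=0$. Departures decrease $U$ by $r^M$ at rate $S$, and by $1$ at rate $R$. Using $S\ge rS$ and $rR\ge r^{M+1}R$, we get
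\begin{align*}
GU&\le r^M(\lambda n/r-S)-R\\
&\le r^M\big(\lambda n/r-r(S+R)\big)-(1-r)R\\
&\le r^M(\hat\mu M-2\epsilon n)-(1-r)R
\ \le\ b_n-\big[\epsilon n\,r^M+(1-r)R\big],
\end{align*}
where $b_n=\sup\{\hat\mu\,m\,r^m \mid m\ge\epsilon n/\hat\mu\}$ decays exponentially in $n$. Outside the finite set $\{W=0\}$ the expression in square brackets is at least $(1-r)\min_j\mu_j$, which exceeds $b_n$ for large $n$. Lemma~\ref{lem-foster} gives ergodicity and the steady-state bound $\epsilon n\,\pr\{M=0\}\le b_n$. $\Box$

\end{document}
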